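# Universality in the metallic regime of the DMPK equation for every β > 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Wolfs recently found the local statistics and the conductance variance of the DMPK model of a disordered wire for β = 2, where the model is determinantal. We treat every β > 0, including the physical cases β = 1 and β = 4, throughout the metallic regime. We prove universal conductance fluctuations with variance 2/(15β), the weak localization correction, the predicted bounds on all higher cumulants, and a central limit theorem for linear statistics. We also prove convergence to the stochastic Bessel spectrum at the hard edge and, after averaging over the location, to Sine$_\beta$ in the bulk. The local results come from a monotone coupling that needs only macroscopic estimates.

## 1. Introduction

Fix $\beta>0$. The Dorokhov–Mello–Pereyra–Kumar (DMPK) process with $n$ channels is the solution $0\le X_1\le\dots\le X_n$, with $X(0)=0$, of

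$$dX_i=dB_i+\Big[\coth 2X_i+\frac\beta2\sum_{j\ne i}\big(\coth(X_i-X_j)+\coth(X_i+X_j)\big)\Big]d\tau. \tag{1}$$

The $B_i$ are independent standard Brownian motions. At time $t$ put

$$s=(\beta n+2-\beta)t,\qquad T_i=\cosh^{-2}X_i(t),\qquad G=\sum_iT_i,\qquad \sigma=\beta t .$$

Then $s$ is the wire length in mean free paths, the $T_i$ are the transmission eigenvalues, and $G$ is the conductance. By Itô's formula, the $T_i$ solve the DMPK equation as written in [BBD]. For $\beta=2$, the points $\cosh 2X_i$ form the DMPK ensemble of [WW] with $M=s$.

The **metallic regime** is $s\to\infty$, $s/n\to0$, or equivalently $nt\to\infty$, $t\to0$. There $\sigma\sim s/n$.

### Previous results

The formulas in Theorems 1 and 2 were predicted in physics. The mean and variance of $G$ are in Mello and Stone [MS], and the size of the higher cumulants is in Altshuler, Kravtsov and Lerner [AKL]. The variance of a general linear statistic is due to Beenakker and Rejaei [BR] and Chalker and Macêdo [CM].

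The best rigorous results I know of are the following.

* Bachmann, Butz and De Roeck [BBD] proved Ohm's law $G/n\to1/(1+s)$ for $\beta=1,2,4$ and bounded $s$. The limiting variance $2/(15\beta)$ is their Conjecture 2.
* Wang and Yao [WY] proved a central limit theorem for a biorthogonal ensemble that approximates the $\beta=2$ model at fixed $s$.
* Wang and Wolfs [WW] treated the exact model for $\beta=2$. They proved (2) and (3) below with error $O((1+s)/n)$. They also obtained the sine, Bessel and Airy kernels in the metallic regime, and the local limits in the crossover and insulating regimes.

Universality results for general $\beta$ in other models include [BEY, RW, BH, HXX]. Local rigidity for the related Siegel Brownian motion is studied in [Y].

### Results

**Theorem 1 (conductance).** Let $\beta>0$. Uniformly for $n\ge1$ and $0\le s\le n$,

$$\mathbb E\,G=\frac n{1+s}+\frac{\beta-2}{3\beta}\,\frac{s^3}{(1+s)^3}+O\Big(\frac{1+s}n\Big),\tag{2}$$

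$$\operatorname{Var}G=\frac2{15\beta}\Big(1-\frac{1+6s}{(1+s)^6}\Big)+O\Big(\frac{1+s}n\Big).\tag{3}$$

For each $r\ge3$, the $r$-th cumulant of $G$ is $O\big(((1+s)/n)^{r-2}\big)$. For $\beta=2$, the error in (3) is $O((1+s)^2/n^2)$.

In particular, in the metallic regime, in distribution and with all moments,

$$G-\frac n{1+s}\ \longrightarrow\ \mathcal N\Big(\frac{\beta-2}{3\beta},\ \frac2{15\beta}\Big).$$

**Theorem 2 (linear statistics).** Let $f\in C^1(\mathbb R)$ be real and even, with $f(x)\to0$ and $f'(x)\cosh x\to0$ as $x\to\infty$. In the metallic regime, $\sum_if(X_i(t))$ minus its mean converges in distribution to a centered Gaussian with variance

$$\mathcal V(f)=\frac1{2\pi^2\beta}\int_0^\infty\omega(1-e^{-\pi\omega})\hat f(\omega)^2\,d\omega,\qquad \hat f(\omega)=\int_{\mathbb R}f(x)e^{-i\omega x}dx .$$

The variances converge too. This covers $\sum_iF(T_i)$ for every $F\in C^1[0,1]$, after subtracting $F(0)$.

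Let Sine$_\beta$ be the bulk limit of the Gaussian β-ensemble, normalized to intensity one. Let $\Lambda_1<\Lambda_2<\cdots$ be the eigenvalues of the stochastic Bessel operator with parameters $(\beta,a)$, $a=2/\beta-1$, normalized as in (F4) below.

**Theorem 3 (hard edge).** In the metallic regime, for every $\beta>0$ and every fixed $k$,

$$\sigma^{-1}\big(X_1(t),\dots,X_k(t)\big)\ \Longrightarrow\ \tfrac2\pi\big(\sqrt{\Lambda_1},\dots,\sqrt{\Lambda_k}\big).$$

**Theorem 4 (bulk).** Fix $\beta>0$ and $c_0>0$. In the metallic regime, let $[a_n,b_n]\subset[c_0n,(1-c_0)n]$ satisfy $(b_n-a_n)s^{1/3}/n\to\infty$. Let $U$ be uniform on $[a_n,b_n]$ and independent of $X$. Then the point process $\{X_i(t)/\sigma-U\}_i$ converges in distribution, for the vague topology, to Sine$_\beta$.

To my knowledge, all four theorems are new for $\beta\neq2$. Theorem 1 proves the DMPK version of [BBD, Conjecture 2] in all three Dyson classes. The cumulant bounds, the sharper variance error and Theorem 2 also go beyond [WW] when $\beta=2$. No rate is assumed in $s\to\infty$ or in $s/n\to0$.

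Theorem 4 averages over a portion of the spectrum, which may be a vanishing fraction, whereas [WW] works at a fixed location. The soft edge and the local statistics outside the metallic regime are not treated here.

### Method

Theorem 1 starts from the moment equations of [MS] and shows that they are uniformly stable in logarithmic time.

For Theorems 3 and 4 we compare $X$ with exactly solvable processes driven by the same noise, a coupling familiar from [BEYY]. Order preservation for Dyson-type dynamics is known, both for positions [AGZ, §4.3] and for gaps [T, MV]. Deducing local equilibrium from monotonicity is a classical idea for attractive particle systems [L].

The additional point here is quantitative. Suppose two ordered systems have macroscopic spacings that differ by a factor $1+\eta$. Then particles at macroscopic distance about $\delta$ produce a restoring rate of order $\eta/(\delta t)$. For small $\delta$ this beats every other difference between the two drifts, since those have rate $O(1/t)$.

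**Conventions.** Constants $c,C>0$ may depend on $\beta$, on fixed indices and on the parameter $\eta$ of Sections 5–7. They never depend on $n$ or on $\delta$. The norm $|\cdot|$ is Euclidean. "With high probability" means with probability tending to one.

## 2. Quoted results

We use three auxiliary systems of $N$ ordered particles, all started at $0$:

$$dZ_i=dB_i+\frac\beta2\sum_{j\ne i}\coth(Z_i-Z_j)\,d\tau,\tag{H}$$

$$dY_i=dB_i+\Big[\frac\beta2\sum_{j\ne i}\frac1{Y_i-Y_j}+\kappa Y_i\Big]d\tau,\tag{G}$$

$$dY_i=dB_i+\Big[\frac1{2Y_i}+\frac\beta2\sum_{j\ne i}\varphi(Y_i,Y_j)+\kappa Y_i\Big]d\tau,\qquad Y_i\ge0.\tag{L}$$

Here $\kappa(\tau)$ is a bounded deterministic function, and

$$\varphi(x,y)=\frac1{x-y}+\frac1{x+y}=\frac{2x}{x^2-y^2}.$$

**(F1)** For every $\beta>0$, each of (1), (H), (G), (L) has a unique strong solution. Every term of the drift is integrable in time, so the solution lies in the open Weyl chamber at almost every time [S, Proposition 4.1 and the remark after it]. The term $\kappa Y_i$ is removed by a deterministic dilation and time change.

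Apart from $\kappa Y_i$, each drift $b$ is the gradient of a concave function on the chamber. Hence

$$(x-y)\cdot(b(x)-b(y))\le0.\tag{4}$$

**(F2)** Let $v'=1+2\kappa v$ and $v(0)=0$. In cases (G) and (L) respectively, $Y(\tau)$ has density proportional to

$$e^{-|y|^2/2v(\tau)}\prod_{i<j}|y_i-y_j|^\beta,\qquad e^{-|y|^2/2v(\tau)}\prod_iy_i\prod_{i<j}|y_i^2-y_j^2|^\beta;$$

see [D, §1]. Define

$$\text{(G):}\quad \Delta=\pi\sqrt{\frac{\beta v}{2N}},\quad \varrho(x)=\sqrt{1-(\pi x/2)^2}\ \text{ on }[-\tfrac2\pi,\tfrac2\pi],$$

$$\text{(L):}\quad \Delta=\frac\pi2\sqrt{\frac{\beta v}{N}},\quad \varrho(x)=\sqrt{1-(\pi x/4)^2}\ \text{ on }[0,\tfrac4\pi].$$

By the semicircle and Marchenko–Pastur laws [DE], the empirical measure of $Y/(N\Delta)$ tends to $\varrho(x)dx$ in probability. Thus $\Delta$ is the macroscopic spacing at the origin. The quantile function $q$ of $\varrho$ satisfies $q'\ge1$, and in case (L), $q(x)\sim x$ as $x\downarrow0$.

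**(F3)** [VV] In case (G), if $x_N\to x$ and $\varrho(x)>0$, then $\{Y_i/\Delta-Nx_N\}_i$ converges to Sine$_\beta$ dilated to intensity $\varrho(x)$.

**(F4)** [RR] Let $\beta>0$ and $a>-1$. Let $0<\lambda_1<\dots<\lambda_N$ have density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_i\lambda_i^{\beta(a+1)/2-1}e^{-\beta\lambda_i/2}$. Then $(N\lambda_i)_{i\le k}\Rightarrow(\Lambda_i)_{i\le k}$. Taking $a=2/\beta-1$ and $\lambda_i=Y_i^2/(\beta v)$ gives, in case (L),

$$(Y_i/\Delta)_{i\le k}\Longrightarrow\big(\tfrac2\pi\sqrt{\Lambda_i}\big)_{i\le k}.$$

**(F5)** [ES] Suppose a real Wiener functional $\Xi$ satisfies $|\Xi(B+w)-\Xi(B)|\le A\|w\|_{\rm CM}$ almost surely, for each Cameron–Martin path $w$. Then it has a Malliavin derivative $D\Xi$ of norm at most $A$. We also use the Gaussian Poincaré inequality $\operatorname{Var}\Xi\le\mathbb E\|D\Xi\|^2$.

## 3. Proof of Theorem 1

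### 3.1 Equations for the power sums

For a smooth even $f$, put

$$\begin{aligned}K_f(x,y)&=(f'(x)-f'(y))\coth(x-y)+(f'(x)+f'(y))\coth(x+y)\\&=\frac{f'(x)\sinh2x-f'(y)\sinh2y}{\sinh^2x-\sinh^2y}.\end{aligned}$$

Then $K_f(x,x)=f''(x)+2f'(x)\coth2x$. By Itô's formula, the drift of $\sum_if(X_i)$ is

$$\frac\beta4\sum_{i,j}K_f(X_i,X_j)+\frac{2-\beta}4\sum_iK_f(X_i,X_i).$$

Write $T=\cosh^{-2}x$ and $\tilde T=\cosh^{-2}y$. If $f(x)=F(T)$ and $\psi(T)=(1-T)F'(T)$, then

$$\tfrac14K_f(x,y)=T\tilde T\,\frac{\psi(T)-\psi(\tilde T)}{T-\tilde T}.$$

Set $\theta=2/\beta-1$. Taking $F=T^k$, the power sums $p_k=\sum_iT_i^k$ satisfy

$$dp_k=\beta\,[Q_k(p)+\theta R_k(p)]\,d\tau+dM_k,\qquad d\langle M_k,M_l\rangle=\beta\,\Gamma_{kl}(p)\,d\tau,$$

where the $M_k$ are martingales and

$$Q_k(p)=k\Big[\sum_{a=1}^{k-1}p_ap_{k-a}-\sum_{a=1}^kp_ap_{k+1-a}\Big],$$

$$R_k(p)=k\big[(k-1)p_k-kp_{k+1}\big],\qquad \Gamma_{kl}(p)=\frac{4kl}\beta(p_{k+l}-p_{k+l+1}).$$

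Note that $Q_1=-p_1^2$. For $k\ge2$ we have $Q_k=-2kp_1p_k+\tilde Q_k$, where $\tilde Q_k$ is a quadratic form in $p_1,\dots,p_{k-1}$.

Put

$$L=1+\beta n\tau,\qquad u=\log L,\qquad \varepsilon=L/n,$$

so that $\beta\,d\tau=\varepsilon\,du$. We use $u$ as time. The function $\varepsilon$ is increasing, and $\varepsilon\le C$ in the range of Theorem 1.

Let $m(u)$ solve $m'=m+Q(m)$ with all $m_k(0)=1$. Then $m_1\equiv1$, and $m_k'=-(2k-1)m_k+\tilde Q_k(m)$ for $k\geq2$. By induction, each $m_k$ is bounded and converges as $u\to\infty$. The equations $m_2'=2-3m_2$ and $m_3'=-5m_3+6m_2-3m_2^2$ give

$$m_2=\frac23+\frac1{3L^3},\qquad m_3=\frac8{15}+\frac1{3L^3}-\frac1{5L^5}+\frac1{3L^6}.\tag{5}$$

Define $\zeta=p-m/\varepsilon$ and $P=\varepsilon p=m+\varepsilon\zeta$. Then $\zeta(0)=0$, $d\langle M_k,M_l\rangle=\Gamma_{kl}(P)\,du$, and

$$\begin{aligned}d\zeta&=\big[\varepsilon^{-1}(Q(P)-Q(m))+\theta R(P)\big]du+dM\\&=\big[A\zeta+\theta R(m)+\varepsilon\big(Q(\zeta)+\theta R(\zeta)\big)\big]du+dM.\end{aligned}\tag{6}$$

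Here $A(u)$ is the derivative of $Q$ at $m(u)$. It is lower triangular, each entry is bounded in $u$, and $A_{kk}=-2k$.

**Lemma 5.** Every moment of every $\zeta_k(u)$ is bounded uniformly in $n$ and $u$, in the range of Theorem 1.

*Proof.* We use $0\le P_k\le P_1\le1+C|\zeta_1|$. The drift of $\zeta_1$ is $-(1+P_1)\zeta_1-\theta P_2$, and $\Gamma_{11}(P)\le CP_1$. For an integer $r\ge1$, Itô's formula and Young's inequality give

$$\begin{aligned}\frac d{du}\mathbb E\zeta_1^{2r}&\le\mathbb E\Big[(1+P_1)\big(-2r\zeta_1^{2r}+C|\zeta_1|^{2r-1}+C\zeta_1^{2r-2}\big)\Big]\\&\le\mathbb E\big[(1+P_1)(C-\zeta_1^{2r})\big]\le C-\tfrac12\mathbb E\zeta_1^{2r}.\end{aligned}$$

This settles $k=1$, and bounds all moments of all $P_k$.

For $k\ge2$, use $\varepsilon^{-1}(P_1P_k-m_k)=\zeta_k+P_k\zeta_1$ to write

$$d\zeta_k=(-2k\zeta_k+H_k)\,du+dM_k,\qquad |H_k|\le C(1+P_1)\Big(1+\sum_{a<k}|\zeta_a|\Big).$$

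Thus $\zeta_k(u)=\int_0^ue^{-2k(u-u')}(H_k\,du'+dM_k)$. By induction on $k$, both $H_k$ and $\Gamma_{kk}(P)$ have uniformly bounded moments. The Minkowski and Burkholder–Davis–Gundy inequalities finish the proof. ∎

### 3.2 Cumulants

For finitely supported $z$, let $\Phi(u,z)=\log\mathbb Ee^{z\cdot\zeta(u)}$. Each $\zeta_k(u)$ is a bounded random variable, so we may expand $\Phi=\sum_{r\ge1}\Phi_r$ into homogeneous parts. Up to combinatorial factors, the coefficients of $\Phi_r$ are the joint cumulants of order $r$.

Apply Itô's formula to $e^{z\cdot\zeta}$. Under the measure tilted by $e^{z\cdot\zeta}$, the mean of $\zeta_a$ is $\partial_a\Phi$ and the mean of $\zeta_a\zeta_b$ is $\partial_a\Phi\,\partial_b\Phi+\partial_a\partial_b\Phi$. Write $Q(\cdot,\cdot)$ for the polarization of $Q$, and put $\Phi_0=0$. The terms of degree $r$ give

$$\partial_u\Phi_r-z\cdot A\,\partial\Phi_r=\mathbf 1_{r=1}\,\theta z\cdot R(m)+\mathbf 1_{r=2}\,\tfrac12z\cdot\Gamma(m)z+\varepsilon E_r,\tag{7}$$

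$$E_r=\sum_{a+b=r+1}z\cdot Q(\partial\Phi_a,\partial\Phi_b)+z\cdot Q(\partial)\Phi_{r+1}+\theta z\cdot R(\partial\Phi_r)+\tfrac12z\cdot\Gamma(\partial\Phi_{r-1})z .$$

Each coefficient of (7) involves finitely many cumulants. Estimates below are meant coefficient by coefficient.

We use the following stability fact. *If the right side of (7) is replaced by any forcing that is $O(\varepsilon^j)$, $j\ge0$, then the solution with zero initial value is $O(\varepsilon^j)$.* Indeed, the coefficient of $z_{k_1}\cdots z_{k_r}$ is damped at rate $2\sum k_i$. It is coupled only to coefficients with smaller $\sum k_i$. Since $\varepsilon$ increases, the claim follows by induction on $\sum k_i$.

We now show by induction on $j$ that

$$\Phi_r=O(\varepsilon^{\min(j,r-2)})\quad\text{for all }r\ge2.$$

Lemma 5 gives the case $j=0$, and also $\Phi_1=O(1)$. Assume the claim for $j$ and let $r\ge3$. For $a,b\ge2$ with $a+b=r+1$,

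$$\min(j,a-2)+\min(j,b-2)\ge\min(j,r-3).$$

Every other term of $E_r$ contains $\Phi_{r-1}$, $\Phi_r$ or $\Phi_{r+1}$. So $E_r=O(\varepsilon^{\min(j,r-3)})$, and stability gives the claim for $j+1$. Hence

$$\Phi_r=O(\varepsilon^{r-2}),\qquad r\ge2.\tag{8}$$

For $r=1,2$, stability gives $\mathbb E\zeta=\mu+O(\varepsilon)$ and $\operatorname{Cov}\zeta=V+O(\varepsilon)$, where

$$\mu'=A\mu+\theta R(m),\qquad V'=AV+VA^{\mathsf T}+\Gamma(m),\qquad \mu(0)=0,\quad V(0)=0.\tag{9}$$

If $\beta=2$, then $\theta=0$, so $\Phi_1=O(\varepsilon)$. Together with $\Phi_3=O(\varepsilon)$ this gives $E_2=O(\varepsilon)$, and therefore $\operatorname{Cov}\zeta=V+O(\varepsilon^2)$.

The first equations in (9) are $\mu_1'=-2\mu_1-\theta m_2$ and $V_{11}'=-4V_{11}+\frac4\beta(m_2-m_3)$. By (5),

$$\mu_1=-\frac\theta3\Big(1-\frac1{L^3}\Big),\qquad V_{11}=\frac2{15\beta}\Big(1-\frac6{L^5}+\frac5{L^6}\Big).$$

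At time $t$ we have $L=1+s-\theta s/(n+\theta)\asymp1+s$, with $L=1+s$ if $\beta=2$. Hence

$$\frac nL=\frac n{1+s}+\frac{\theta s}{(1+s)^2}+O(1/n),\qquad L^{-k}=(1+s)^{-k}+O(1/n).$$

Since $G=n/L+\zeta_1$, these formulas and (8) prove Theorem 1. ∎

## 4. Proof of Theorem 2

In the metallic regime, $u\to\infty$ and $\varepsilon\to0$.

**The limiting moments.** Let $\mathcal P$ be the span of the functions $f_k=\cosh^{-2k}$, $k\ge1$. Identify a sequence $p$ with the linear functional $f_k\mapsto p_k$ on $\mathcal P$. Then $Q(p)(f)=\frac14(p\otimes p)(K_f)$.

Let $m^*(f)=\int_0^\infty f$. The derivative of $Q$ at $m^*$ is $\zeta\mapsto\zeta\circ\mathcal A$, where $\mathcal A:\mathcal P\to\mathcal P$ is

$$\mathcal Af(x)=\frac12\int_0^\infty K_f(x,y)\,dy=xf'(x)-\frac12\,\mathrm{p.v.}\!\int_{\mathbb R}\coth(x-y)f'(y)\,dy.$$

Here we used that $f'$ is odd and that $\mathrm{p.v.}\int_{-R}^R\coth(x-y)\,dy\to2x$ as $R\to\infty$. The Fourier transform of $\mathrm{p.v.}\coth$ is $-i\pi\coth(\pi\omega/2)$, so

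$$\widehat{\mathcal Af}=-(\omega\hat f)'-\frac{\pi\omega}2\coth\Big(\frac{\pi\omega}2\Big)\hat f.\tag{10}$$

In particular, $Q(m^*)(f)=\frac14\widehat{\mathcal Af}(0)=-\frac12\hat f(0)=-m^*(f)$. Also $m^*_1=1$. The triangular system $m+Q(m)=0$, $m_1=1$, has only one solution. Hence $m(u)\to m^*$.

**The limiting covariance.** By triangularity and (9), $V(u)$ converges to the unique symmetric bilinear form on $\mathcal P$ satisfying

$$2V(\mathcal Af,f)=-\frac1\beta\int_0^\infty f'^2\,dx=-\frac1{2\pi\beta}\int_0^\infty\omega^2\hat f^2\,d\omega .$$

Let $W(\omega)=\omega(1-e^{-\pi\omega})$. By (10) and integration by parts,

$$2\int_0^\infty W\,\widehat{\mathcal Af}\,\hat f=\int_0^\infty\Big[(\omega W)'-2W-\pi\omega\coth\Big(\frac{\pi\omega}2\Big)W\Big]\hat f^2=-\pi\int_0^\infty\omega^2\hat f^2 .$$

So the limit of $V(u)(f,f)$ is $\mathcal V(f)$. Together with (8), this proves Theorem 2 for $f\in\mathcal P$.

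**General $f$.** Let $X^w$ solve (1) with $B$ replaced by $B+w$, where $w$ is a Cameron–Martin path. By (4),

$$|X^w(t)-X(t)|\le\int_0^t|\dot w|\,d\tau\le\sqrt t\,\|w\|_{\rm CM}.$$

Apply (F5) to $e\cdot X(t)$ for a countable dense set of unit vectors $e$. It follows that the Malliavin derivative of $X(t)$ has operator norm at most $\sqrt t$.

Put $\|f\|_*=\sup_x|f'(x)|\cosh x$. The chain rule, the Poincaré inequality and (2) give

$$\operatorname{Var}\sum_if(X_i)\le t\,\mathbb E\sum_if'(X_i)^2\le t\,\|f\|_*^2\,\mathbb EG\le C\|f\|_*^2 .$$

Since $W\le\pi\omega^2$, we also have $\mathcal V(f)\le\beta^{-1}\int_0^\infty f'^2\le\beta^{-1}\|f\|_*^2$.

If $f=F(T)$ and $x\geq0$, then $f'(x)\cosh x=-2\sqrt{T(1-T)}\,F'(T)$. For $f$ as in Theorem 2, $f'\cosh$ is a continuous function of $T\in[0,1]$ vanishing at both ends. By Weierstrass' theorem, $f$ is therefore a $\|\cdot\|_*$-limit of elements of $\mathcal P$. The two bounds above transfer the conclusion to $f$. ∎

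We record a consequence for later use.

**Lemma 6.** In the metallic regime, for each fixed $A>0$, uniformly in $\tau\in[t/2,t]$ and $1\le j\le A/t$,

$$X_j(\tau)=\beta\tau j+o_{\mathbb P}(1),\qquad \beta\tau\,G(\tau)=1+o_{\mathbb P}(1).$$

*Proof.* The interval $[t/2,t]$ has length at most $\log2$ in the time $u$. By (6), Lemma 5 and Doob's inequality, $\sup|\zeta_k|=O_{\mathbb P}(1)$ on it. Since $\varepsilon=\beta\tau(1+o(1))$, we get $\beta\tau\,p_k(\tau)\to m_k^*$ uniformly in $\tau$, in probability.

These numbers are the moments of the measure $\beta\tau\sum_iT_i\delta_{T_i}$ on $[0,1]$. That measure therefore converges weakly, in the same sense, to the image of $\cosh^{-2}x\,dx$ on $[0,\infty)$. Hence $\beta\tau\,\#\{i:X_i(\tau)\le x\}\to x$ for every $x>0$. The claim follows by monotonicity. ∎

## 5. Barriers

From now on we are in the metallic regime. If $x,y\in\mathbb R^N$ are nondecreasing and $\ell\ge1$ is an integer, then

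$$y_{i-\ell}-|x-y|/\sqrt\ell\ \le\ x_i\ \le\ y_{i+\ell}+|x-y|/\sqrt\ell,\tag{11}$$

whenever the indices exist. Indeed, among any $\ell$ indices there is one with $|x_j-y_j|\le|x-y|/\sqrt\ell$.

**Lemma 7.** Suppose $N\asymp1/t$ and $|\kappa|\le C/t$.

(a) If $W$ solves (H), (G) or (L), then $\mathbb E\sup_{\tau\le t}|W(\tau)-\mathbb EW(\tau)|^2\le C$.

(b) In cases (G) and (L), uniformly in $\tau\le t$ and $i\le j$,
$$Y_j(\tau)-Y_i(\tau)\ge\Delta(\tau)(j-i)-o_{\mathbb P}(1).$$

(c) In case (L), uniformly in $\tau\le t$ and $j\le N/2$,
$$Y_j(\tau)\le N\Delta(\tau)\,q(j/N)+o_{\mathbb P}(1).$$

*Proof.* (a) Let $W'$ be an independent copy and $D=|W-W'|^2$. By (4),

$$dD\le(2|\kappa|D+2N)\,d\tau+dM,\qquad d\langle M\rangle=8D\,d\tau .$$

Localization and Gronwall's inequality give $\mathbb ED\le C$ on $[0,t]$. Doob's inequality then gives $\mathbb E\sup D\le C$. Apply Jensen's inequality conditionally on $W$.

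(b), (c) We have $v(\tau)\asymp\tau$, so $\Delta(\tau)\le C\Delta(t)$ and $N\Delta(t)\le C$. By (F2), $\mathbb EY(\tau)=\frac{\Delta(\tau)}{\Delta(t)}\mathbb EY(t)$. So (a) gives

$$\sup_{\tau\le t}\Big|Y(\tau)-\frac{\Delta(\tau)}{\Delta(t)}Y(t)\Big|=O_{\mathbb P}(1).$$

Use (11) with $\ell=\lfloor\sqrt N\rfloor$ and the limit law (F2) at time $t$. For each fixed $\gamma>0$ this yields

$$Y_j(\tau)=N\Delta(\tau)q(j/N)+o_{\mathbb P}(1),$$

uniformly for $\tau\le t$ and $\gamma N\le j\le(1-\gamma)N$. Both claims follow from monotonicity in $j$, $q'\ge1$ and continuity of $q$, on letting $\gamma\downarrow0$. ∎

**The upper barrier.** Fix $\eta\in(0,1/2]$. Put $N=\lfloor1/(2\sigma)\rfloor$ and $\kappa_0=1+\beta N$. In either case (G) or (L), choose $\kappa$ as follows.

* On $[0,t/2]$, take $\kappa=\kappa_0$. Then $t/2\le v(t/2)\le Ct$, so $\Delta(t/2)\ge\frac\pi2\sigma\ge(1+\eta)\sigma$.
* On $[t/2,t]$, continue $v$ affinely so that $\Delta(t)=(1+\eta)\sigma$, and put $\kappa=(v'-1)/(2v)$.

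On the second interval $v\asymp t$ and $|v'|\le C$. Thus

$$\kappa_0+|\kappa|\le C/t,\qquad \Delta(\tau)\ge\Delta(t)=(1+\eta)\sigma\quad\text{for }\tau\in[t/2,t].\tag{12}$$

We call this process the upper barrier of type (G) or (L).

We also use the odd function $h(x)=\coth x-1/x$, which satisfies $0\le h'\le1/3$.

Differences of coordinates driven by the same noise are absolutely continuous in time. All differential inequalities below are meant at almost every time. By (F1), we may assume that all configurations then lie in the open chamber. So the collisions that occur for $\beta<1$ cause no difficulty.

## 6. Proof of Theorem 3

Let $x,y$ be positive, strictly increasing vectors. Suppose that $x_i=y_i+w$ with $w>0$, and that $x_j\le y_j+w$ for some $j\neq i$. The points $x_j$ and $y_j+w$ lie on the same side of $x_i$, and $\varphi(x_i,\cdot)$ increases on each side. Hence

$$\varphi(x_i,x_j)\le\varphi(x_i,y_j+w)\le\varphi(y_i,y_j).\tag{13}$$

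If moreover $j>i$ and $x_j\le y_j$, then $\varphi(x_i,y_j)\le\varphi(x_i,y_j+w)$. So

$$\varphi(x_i,x_j)-\varphi(y_i,y_j)\le\varphi(x_i,x_j)-\varphi(x_i,y_j)\le-2x_i\big(x_j^{-2}-y_j^{-2}\big).\tag{14}$$

### Upper bound

Let $Y$ be the upper barrier of type (L), driven by $B_1,\dots,B_N$. For $i\le N$, the terms $j>N$ in (1) are negative. For $x\ge0$ we have

$$0\le h(2x)\le\tfrac23x,\qquad 0\le h(x-y)+h(x+y)\le\tfrac23x.\tag{15}$$

The drift of $X_i$ is therefore at most

$$\frac1{2X_i}+\frac\beta2\sum_{j\le N,\,j\ne i}\varphi(X_i,X_j)+\kappa_0X_i .$$

Let $w=\max_{i\le N}(X_i-Y_i)_+$. At almost every time with $w>0$, we have $w'=(X_i-Y_i)'$ for a maximizing index $i$. On $[0,t/2]$, (13) gives $w'\le\kappa_0w$. So $w=0$ there.

Let $K=\lfloor\delta N\rfloor$ with $0<\delta<1/2$. By Lemmas 6 and 7(b) and by (12), with high probability,

$$X_j\le(1+\eta/3)\sigma j,\qquad Y_j\ge(1+2\eta/3)\sigma j$$

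for all $\tau\in[t/2,t]$ and $K\le j\le N$. On this event, if $w>0$ then a maximizing index satisfies $i<K$. Use (14) for $K\le j\le2K$ and (13) for the other $j$. This gives

$$w'\le X_i\Big[\kappa_0+|\kappa|-\beta\sum_{j=K}^{2K}(X_j^{-2}-Y_j^{-2})\Big]\le X_i\Big[\frac Ct-\frac c{\sigma^2K}\Big]\le\frac{X_i}t\Big(C-\frac c\delta\Big).$$

For small fixed $\delta$, the right side is negative. So $X_i(t)\le Y_i(t)$ for all $i\le N$, with high probability.

### Lower bound

Now take $N=\lceil\pi^2/(8(1-\eta)^2\sigma)\rceil$. Let $Y$ solve (L) with $\kappa=0$, started from $0$ at time $t/2$ and driven by the increments of $B_1,\dots,B_N$. Then $v=\tau-t/2$, so

$$\Delta(\tau)\le(1-\eta)\beta\sqrt{t(2\tau-t)}\le(1-\eta)\beta\tau,\qquad \Delta(t)\sim(1-\eta)\sigma .$$

Choose $\delta'\in(0,1/2)$, depending only on $\eta$, with $(1-\eta)q(x)\le(1-3\eta/4)x$ on $[0,\delta']$. Put $K'=\lfloor\delta'N\rfloor$ and $K=\lfloor\delta N\rfloor$, where $0<\delta<\delta'/4$. By Lemmas 6 and 7(c), with high probability,

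$$Y_j\le(1-\eta/2)X_j,\qquad 0.9\,\beta\tau j\le X_j\le1.1\,\beta\tau j,\qquad G\le3/\sigma$$

for all $\tau\in[t/2,t]$ and $K\le j\le K'$. We work on this event.

For $i<K$ and $j>K'$, we have $X_i\le C$, $X_j\ge c$ and $X_i\le X_j/2$. Hence

$$\coth(X_i-X_j)+\coth(X_i+X_j)=-\frac{\sinh2X_i}{\sinh^2X_j-\sinh^2X_i}\ge-CX_iT_j .$$

Sum over $j>K'$ and use (15) for the remaining terms. For $i<K$, the drift of $X_i$ is then at least

$$\frac1{2X_i}+\frac\beta2\sum_{j\le K',\,j\ne i}\varphi(X_i,X_j)-\frac CtX_i .$$

In the drift of $Y_i$, the terms $j>K'$ are negative.

Let $w=\max_{i\le K'}(Y_i-X_i)_+$, so $w(t/2)=0$. If $w>0$, a maximizing index satisfies $i<K$. Applying (13) and (14) with $x=Y$ and $y=X$ gives

$$w'\le Y_i\Big[\frac Ct-\beta\sum_{j=K}^{2K}(Y_j^{-2}-X_j^{-2})\Big]\le\frac{Y_i}t\Big(C-\frac c\delta\Big)<0$$

for small fixed $\delta$. So $Y_i(t)\le X_i(t)$ for all $i\le K'$, with high probability.

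### Conclusion

Let $\mathcal B=(\frac2\pi\sqrt{\Lambda_i})_{i\le k}$. Let $F$ be bounded, continuous and nondecreasing in each coordinate. By the two bounds and (F4), every limit point of $\mathbb EF\big((X_i(t)/\sigma)_{i\le k}\big)$ lies between $\mathbb EF((1-\eta)\mathcal B)$ and $\mathbb EF((1+\eta)\mathcal B)$. Let $\eta\downarrow0$. Such functions $F$ determine convergence in distribution. ∎

## 7. Proof of Theorem 4

### 7.1 Comparing gaps

Let $F$ be $\coth x$ or $1/x$. Let $g_i=x_{i+1}-x_i$ be the gaps of $x_1<\dots<x_N$. Under the interaction $\frac\beta2F$, the drift of $g_i$ is

$$b_i^F(g)=\beta F(g_i)-\frac\beta2\sum_{j\ne i,i+1}\big[F(d_{ij})-F(d_{ij}+g_i)\big],\tag{16}$$

where $d_{ij}$ is the distance from $x_j$ to $[x_i,x_{i+1}]$.

Since $F$ is convex on $(0,\infty)$, $b_i^F$ is nondecreasing in each $g_k$ with $k\ne i$. Since $F$ is decreasing, the sum

$$\sum_ib_i^F=\frac\beta2\sum_{j<N}F(x_N-x_j)+\frac\beta2\sum_{j>1}F(x_j-x_1)$$

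is nonincreasing in every gap.

For two gap vectors $g,\hat g$, put $S=\{i:g_i>\hat g_i\}$ and let $z=\max(g,\hat g)$ coordinatewise. For $i\notin S$ we have $b_i^F(z)\ge b_i^F(\hat g)$, while $\sum_ib_i^F(z)\le\sum_ib_i^F(\hat g)$. So $\sum_{i\in S}b_i^F(z)\le\sum_{i\in S}b_i^F(\hat g)$, and

$$\sum_{i\in S}\big(b_i^F(g)-b_i^F(\hat g)\big)\le-\sum_{i\in S}\big(b_i^F(z)-b_i^F(g)\big)\le0.\tag{17}$$

A *window* is a set of consecutive indices.

**Lemma 8.** Take a window of $N$ particles in a solution of (1) or (H). Let $Z$ solve (H) with $N$ particles, driven by the Brownian motions of that window. Then at all times each gap $g_i$ in the window is at most the corresponding gap $\hat g_i$ of $Z$.

*Proof.* Particles outside the window contribute negative terms in (16).

In (1), the term $\coth(X_i+X_{i+1})$ cancels from the drift of $X_{i+1}-X_i$. The other reflected terms contribute positive multiples of $\coth(X_{i+1}+X_j)-\coth(X_i+X_j)$ and of $\coth2X_{i+1}-\coth2X_i$. These are negative.

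So the drift of $g_i$ is at most $b_i^{\coth}(g)$. By (17), $\sum_i(g_i-\hat g_i)_+$ is nonincreasing. It starts at $0$. ∎

**Lemma 9.** (a) For (1), $\mathbb E|X(\tau)-\tau\rho|^2\le Cn^2\tau$, where $\rho_i=1+\beta(i-1)$. For (H), $\mathbb E|Z(\tau)-\tau\rho|^2\le CN^2\tau$, where $\rho_i=\beta(i-\frac{N+1}2)$.

(b) A gap of (H) with at least $J\ge2$ particles on each side has mean at most $\beta\tau+C\sqrt{\tau/J}$.

*Proof.* (a) The drift is $b(x)=\sum_\alpha k_\alpha\alpha\coth(\alpha\cdot x)$. The sum is over $\alpha=e_j-e_i$, $i<j$, with $k_\alpha=\beta/2$. For (1) it also includes $e_j+e_i$ with $k_\alpha=\beta/2$, and $2e_i$ with $k_\alpha=1/2$.

In both cases $\rho=\sum k_\alpha\alpha$ and $\alpha\cdot\rho\ge0$. Since $0\le y(\coth y-1)\le1$ for $y>0$,

$$(x-\tau\rho)\cdot(b(x)-\rho)\le\sum_\alpha k_\alpha .$$

Itô's formula gives (a).

(b) For each $1\le j<J$, the given gap is the $j$-th gap of some window of $J$ particles. By Lemma 8, its mean is at most any weighted average of the mean gaps of the $J$-particle system $Z$.

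Take the weights $j(J-j)/2$, and put $\nu_j=j-\frac{J+1}2$. The weighted average of the gaps is

$$\frac{\nu\cdot Z}{|\nu|^2}\le\beta\tau+\frac{|Z-\tau\rho|}{|\nu|},\qquad |\nu|^2=\frac{J(J^2-1)}{12}.$$

Now apply (a). ∎

### 7.2 Domination by a Gaussian ensemble

**Proposition 10.** Fix $\eta\in(0,1/2]$ and let $N=\lfloor1/(2\sigma)\rfloor$. There is a constant $A$ with the following property. Take a window of $N$ particles of $X$, with at least $AN$ particles on each side. Let $Y$ be the upper barrier of type (G), driven by the Brownian motions of the window. With high probability, uniformly in the window, each gap of $X(t)$ in the window is at most the corresponding gap of $Y(t)$.

*Proof.* Let $J$ be a fixed integer multiple of $N$, so large that the bound of Lemma 9(b) is at most $(1+\eta/4)\sigma$ for $\tau\le t$. Put $A=2J/N$.

Let $Z$ solve (H) on the window enlarged by $2J$ indices on each side. Label the original window $1,\dots,N$. By Lemma 8 it suffices to compare $Z$ with $Y$. The law of $(Z,Y)$ does not depend on the position of the window, which gives the uniformity.

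Lemma 7(a), Lemma 9(b) and (11) with $\ell=\lfloor\sqrt N\rfloor$ give

$$Z_j-Z_i\le(1+\eta/4)\sigma(j-i)+o_{\mathbb P}(1),$$

uniformly in $\tau\le t$ and $1\le i\le j\le N$.

Let $K=\lfloor\delta N\rfloor$ with $0<\delta<1/8$. Using also Lemma 7(b) and (12), with high probability,

$$Z_j-Z_i\le(1+\eta/3)\sigma(j-i),\qquad Y_j-Y_i\ge(1+2\eta/3)\sigma(j-i)\tag{18}$$

for all $\tau\in[t/2,t]$ and all $i,j\in[1,N]$ with $j-i\ge K$.

Let $g$ and $\hat g$ be the gaps of $(Z_1,\dots,Z_N)$ and of $Y$, and write $b=b^{1/x}$. Discard the particles outside the window and use $h'\le1/3$. The drift of $g_i$ is then at most $b_i(g)+\kappa_0g_i$. The drift of $\hat g_i$ is $b_i(\hat g)+\kappa\hat g_i$.

Put $w=\sum_i(g_i-\hat g_i)_+$. On $[0,t/2]$, (17) gives $w'\le\kappa_0w$. So $w=0$ there.

Now let $\tau\in[t/2,t]$ and $i\in S$. Then $z_i=g_i$, and by (16), $b_i(z)-b_i(g)$ is a sum over $j\ne i,i+1$ of nonnegative terms. Since $z\ge\hat g$, the $j$-th term is at least

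$$\frac\beta2\,g_i\Big[\frac1{|Z_j-Z_i|\,|Z_j-Z_{i+1}|}-\frac1{|Y_j-Y_i|\,|Y_j-Y_{i+1}|}\Big].$$

There are at least $K$ indices $j\in[1,N]$ for which both $|j-i|$ and $|j-i-1|$ lie in $[K,2K]$. On the event (18), each of them contributes at least $cg_i/(\sigma K)^2$. By (17),

$$w'\le\sum_{i\in S}g_i\Big[\kappa_0+|\kappa|-\frac c{\sigma^2K}\Big]\le\frac1t\Big(C-\frac c\delta\Big)\sum_{i\in S}g_i\le0$$

for small fixed $\delta$. Hence $w(t)=0$. ∎

### 7.3 From domination to convergence

The gaps of $X$ are dominated by Gaussian gaps, and their sums almost agree. We now show that this forces the local statistics to agree.

Write $x_i=X_i(t)/\sigma$, $a=a_n$ and $b=b_n$. Let $f\ge0$ be Lipschitz and supported in $[-R,R]$. Put

$$\Psi(x-E)=\exp\Big(-\sum_jf(x_j-E)\Big),\qquad \Psi_*=\mathbb E\,\Psi(\mathrm{Sine}_\beta).$$

These Laplace functionals determine convergence in distribution. So it suffices to prove

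$$\frac1{b-a}\,\mathbb E\int_a^b\Psi(x-E)\,dE\to\Psi_*.\tag{19}$$

Fix a small $\eta$. Below, $o(1)$ refers to $n\to\infty$ at fixed $\eta$. We write $o_\eta(1)$ for a quantity bounded by a function of $\eta$ that tends to $0$ with $\eta$.

**Step 1: blocks.** Let $N=\lfloor1/(2\sigma)\rfloor$ and $k=\lfloor\eta N\rfloor$. Since $N\asymp n/s=o(b-a)$, we may assume that $a,b$ are integers and that $k$ divides $b-a$. Lemma 9(a) and (11) with $\ell=\lceil ns^{-1/3}\rceil$ give

$$\mathbb E|x_a-a|+\mathbb E|x_b-b|\le Cns^{-1/3}=o(b-a).\tag{20}$$

Split $[a,b]$ into blocks $[i,i+k]$. For each block, take a window of $N$ indices centered on it. Let $Y$ be the barrier from Proposition 10. Put $y_j=Y_j(t)/\sigma$, using the labels of $X$, and $I=[y_i,y_{i+k}]$.

By (F2), the endpoints of $I$ are

$$N\big[(1+\eta)\,q(\tfrac12\pm\tfrac\eta2)+o_{\mathbb P}(1)\big],\qquad q(\tfrac12\pm\tfrac\eta2)=\pm\tfrac\eta2+O(\eta^3).\tag{21}$$

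Let $\Omega$ be the event that the gaps are ordered as in Proposition 10 and that $|I|\le(1+C_0\eta)k$. For a suitable absolute constant $C_0$, we have $\mathbb P(\Omega)\to1$ uniformly over the blocks.

**Step 2: the total defect is small.** Apply Lemma 8 to the window $[i-k,i+2k]$, followed by Lemma 9(a) and (11) with $\ell=k$. This gives $\|x_{i+k}-x_i\|_{L^2}\le Ck$. Hence

$$\mathbb E\big[(x_{i+k}-x_i)\mathbf 1_{\Omega^c}\big]=o(k).\tag{22}$$

On $\Omega$, define the defect $D=|I|-(x_{i+k}-x_i)\ge0$. By (20) and (22),

$$\sum_{\text{blocks}}\mathbb E[D\mathbf 1_\Omega]\le(C_0\eta+o(1))(b-a).\tag{23}$$

**Step 3: statistics of the barrier.** By (21), $I$ differs from a deterministic interval by a set of length $o_{\mathbb P}(k)$. On that interval, the limiting intensity of $y$ is $1+O(\eta)$. The convergence in (F3) is uniform there, because it holds along every convergent sequence of locations.

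Put $r(E)=\min\big(1,\sqrt\eta\,\#\{j:|y_j-E|\le R+1\}\big)$. By (F3) and continuity under dilations,

$$\mathbb E\Big[\mathbf 1_\Omega\int_I\Psi(y-E)\,dE\Big]=k\big(\Psi_*+o_\eta(1)+o(1)\big),\tag{24}$$

$$\mathbb E\Big[\mathbf 1_\Omega\int_Ir(E)\,dE\Big]\le k\big(o_\eta(1)+o(1)\big).\tag{25}$$

**Step 4: transfer to $X$.** On $\Omega$, let $H:I\to[x_i,x_{i+k}]$ be the piecewise affine map with $H(y_j)=x_j$. Then $0\le H'\le1$ and $\int_I(1-H')=D$.

Call $E\in I$ *good* if $[E-R-1,E+R+1]$ lies in $I$ and the integral of $1-H'$ over it is at most $\sqrt\eta$. By Markov's inequality, the remaining points of $I$ have measure at most $(2R+2)(1+D/\sqrt\eta)$.

Let $E$ be good. If $|y_j-E|\le R+1$, then $x_j-H(E)$ and $y_j-E$ differ by at most $\sqrt\eta$. Every other particle of $x$ is at distance more than $R$ from $H(E)$. So

$$|\Psi(x-H(E))-\Psi(y-E)|\le C_f\,r(E),$$

where $C_f$ depends only on $f$. Changing variables by $H$, we obtain on $\Omega$

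$$\Big|\int_{x_i}^{x_{i+k}}\Psi(x-E)\,dE-\int_I\Psi(y-E)\,dE\Big|\le D+(2R+2)\Big(1+\frac D{\sqrt\eta}\Big)+C_f\int_Ir(E)\,dE .$$

Take expectations, sum over the blocks, and use (22)–(25) and $k\to\infty$. The result is

$$\mathbb E\int_{x_a}^{x_b}\Psi(x-E)\,dE=(b-a)\big(\Psi_*+o_\eta(1)+o(1)\big).$$

By (20), the limits of integration may be replaced by $a$ and $b$. Letting $n\to\infty$ and then $\eta\downarrow0$ proves (19). ∎
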